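\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Ex}[The]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ab}{\alpha\bar\beta}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Smoothing time and completeness]{Complex Monge-Amp\`ere flows on strictly
pseudoconvex domains: exact smoothing time and completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
We solve the Cauchy--Dirichlet problem for $\dot u=\log\det(u_{\ab})+f(t,z,u)$
starting from an arbitrary plurisubharmonic function on a neighbourhood of the
closure of the domain, which lies below the boundary data. The Arnold multiplicity
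of the solution decreases with speed one at every interior point, and the solution
becomes smooth there exactly when this multiplicity is used up. When $f$ does not
depend on $u$, the K\"ahler metric defined by the solution is complete along the
singular set for all but countably many times, and for all times if this set avoids
the boundary.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
On a compact K\"ahler manifold, the K\"ahler-Ricci flow
$\partial_t\omega=-\Ric(\omega)$ can be started from a positive closed current, and
it gradually removes the singularities \cite{GZ17,DL17}. One would like to know
when a given singularity disappears, and what the metric looks like until then. We
study these two questions for domains of $\C^n$.

Let $\Omega=\{\rho<0\}$ be a bounded smooth strictly pseudoconvex domain, with a
defining function $\rho$ which is strictly plurisubharmonic (psh) near
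$\bar\Omega$. For $T\in(0,\infty]$, the problem is
\begin{equation}\label{flow}
\begin{cases}
\dot u=\log\det(u_{\ab})+f(t,z,u)&\text{on }\Omega\times(0,T),\\
u=\varphi&\text{on }\partial\Omega\times(0,T),\\
u=u_0&\text{on }\Omega\times\{0\},
\end{cases}
\end{equation}
where $\varphi$ and $f$ are smooth and $f_u\le0$. We write $u(t)=u(.,t)$.

Let us recall what is known. Smooth compatible data were treated by Hou and Li
\cite{HL10}. Do considered $u_0$ psh near $\bar\Omega$ and equal to $\varphi(0)$ on
$\partial\Omega$. For bounded $u_0$ he found a unique solution in
$C^\infty(\bar\Omega\times(0,T))$ \cite{Do1}. For $f=-Au+f_0(t,z)$, he extended the
smoothness to data with zero Lelong numbers \cite{Do2}. He then showed in
\cite{Do3} that a pole with Lelong number $\nu$ disappears at some time in
$[\frac{\nu}{2n},\frac\nu2]$ (when $A=0$). His boundary hypothesis leaves only
finitely many singular points at each positive time. Bounded pluripotential
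solutions are studied in \cite{GLZ21}.

On compact manifolds, Di Nezza, Guedj and Lu \cite{DGL} conjectured that local
Arnold multiplicities decrease linearly along the twisted flow, and that between
jumping times the flow is a K\"ahler current which is complete outside its singular
set. They settled dimension one, determined the time after which the flow is smooth
everywhere, and proved completeness for some classes of analytic singularities (see
also \cite{DGL0}). Qin \cite{Qin} showed that linear decay fails on compact
manifolds of every dimension $n\ge2$. We prove that on domains all three assertions
hold.

The \emph{Arnold multiplicity} of a psh function $v$ at $a$ is
$$\lambda(v,a)=\inf\{s>0:\ e^{-v/s}\text{ is integrable near }a\}.$$
Given $\psi\not\equiv-\infty$, psh on a connected neighbourhood of $\bar\Omega$, we
put
$$Z_t=\{z:\lambda(\psi,z)\ge t\},\qquad
\RR=\{(z,t)\in\bar\Omega\times(0,T):\lambda(\psi,z)<t\}.$$
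The sets $Z_t$ are analytic, and $\RR$ is relatively open. In our main result, the
reader may keep in mind the case $u_0=\psi$.

\begin{The}\label{main}
Let $u_0$ be psh on $\Omega$, with $\psi-C\le u_0\le\psi+C$ for some constant $C$.
Let $\varphi\in C^\infty(\bar\Omega\times[0,T))$ and
$f\in C^\infty([0,T)\times\bar\Omega\times\R)$. Suppose that
\begin{itemize}
\item[(i)] $f_u\le0$, and $f$ is bounded in
$C^2([0,T']\times\bar\Omega\times(-\infty,0])$ for each $T'<T$;
\item[(ii)] $\limsup_{z\to\zeta}u_0(z)\le\varphi(\zeta,0)$ for each
$\zeta\in\partial\Omega$.
\end{itemize}
Then there is a largest upper semicontinuous function
$u:\bar\Omega\times(0,T)\to[-\infty,\infty)$, psh in $z$, such that
\begin{gather}
u\in C^\infty(\RR),\quad (u_{\ab})>0\ \text{ and }\
\dot u=\log\det(u_{\ab})+f(t,z,u)\ \text{ on }\RR,\label{s1}\\
u=\varphi\ \text{ on }\partial\Omega\times(0,T),\label{s2}\\
\lim_{t\to0}u(z,t)=u_0(z)\quad\forall z\in\Omega.\label{s3}
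\end{gather}
This function satisfies
\begin{equation}\label{decay}
\lambda(u(t),z)=\max\{\lambda(u_0,z)-t,\,0\}\quad\forall(z,t)\in\Omega\times(0,T).
\end{equation}
The limit \eqref{s3} also holds in $L^1(\Omega)$, and in capacity on compact
subsets. If $\psi$ has zero Lelong numbers on $\bar\Omega$, then
$\RR=\bar\Omega\times(0,T)$ and $u$ is the only solution of \eqref{s1}--\eqref{s3}.
\end{The}

By \eqref{decay}, $u(z,t)=-\infty$ for $t<\lambda(u_0,z)$. So the smoothing time at
$z\in\Omega$ is exactly $\lambda(u_0,z)$. For example, the pole of
$\log(|z_1|^{2p}+|z_2|^{2q})$ in $\C^2$, $p\le q$, disappears at time
$\frac{pq}{p+q}$, where \cite{Do3} gives the interval $[\frac p2,p]$. Moreover, the
singular sets may now have positive dimension and cross the boundary.

Condition (ii) is necessary, by the maximum principle, and the hypothesis involving
$\psi$ cannot be omitted (Example \ref{ex}). For bounded $u_0$, the boundedness in
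(i) is no restriction (see Lemma \ref{kappa}). Thus we recover the existence and
uniqueness theorem of \cite{Do1}, without requiring $u_0$ to extend or to match
$\varphi$. The case $f=-Au+f_0(t,z)$ reduces to $A=0$ by the substitution
$(1+As)u(z,A^{-1}\log(1+As))$ of \cite{Do3}, so its smoothing time is
$A^{-1}\log(1+A\lambda(u_0,z))$.

We call $t$ \emph{exceptional} if there is no $t'>t$ such that $Z_{t'}=Z_t$ near
$\partial\Omega$. There are at most countably many exceptional times. In the setting
of \cite{Do1,Do2,Do3} there is none, because $Z_t\cap\partial\Omega=\emptyset$.

\begin{The}\label{complete}
Suppose in addition that $f$ does not depend on $u$ and that $t\in(0,T)$ is not
exceptional. Let $\omega_t=dd^cu(t)$ and $d=\min\{\dist(.,Z_t),\frac12\}$. Then for
each compact set $K\subset\Omega$ there is $c>0$ such that
\begin{itemize}
\item[(a)] $\omega_t\ge c\,dd^c|z|^2$ near $K$, in the sense of currents;
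\item[(b)] $\det(u_{\ab}(t))\ge c\,(d\log d)^{-2}$ on $K\setminus Z_t$;
\item[(c)] $K\setminus Z_t$ is complete for the distance of
$(\Omega\setminus Z_t,\omega_t)$.
\end{itemize}
\end{The}

The singularities need not be analytic, and no model metric is used. Completeness
comes from a bound on the gradient of $\log(\dot u+C)$ with respect to $\omega_t$.

Several techniques are borrowed. The subsolution in Proposition \ref{lower} is that
of Guedj and Zeriahi \cite{GZ17}, combined with holomorphic weights as in
\cite{DL17,Do3}. The inequality $\ge$ in \eqref{decay} is proved in \cite{DGL} for
compact manifolds, by a different method. The a priori estimates are weighted
versions of those of \cite{CKNS85,Blo09,Do1}. The bound on $\log(\dot u+C)$ is
modelled on the Li--Yau estimate \cite{LY86} and on Perelman's estimate of the Ricci
potential \cite{ST08}.

\section{Strategy of the proof}
It is enough to work on $[0,T']$ for each $T'<T$. So we assume that $T<\infty$ and
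that the data are smooth up to and slightly beyond $t=T$. Comparison with the
harmonic extension of $\varphi(t)$ shows that every solution satisfies
\begin{equation}\label{harm}
u\le\varphi+C|\rho|,
\end{equation}
and by (ii) so does $u_0$. After changing $f$ for large $u$, we can therefore assume
that $\|f\|_{C^2}\le C_f$. We also assume that $(\rho_{\ab})\ge I$, and that $\psi$
is psh and negative on a bounded pseudoconvex domain $W\Supset\Omega$.

We write $dd^c=i\partial\bar\partial$, $\det v=\det(v_{\ab})$,
$\Delta v=\sum v_{\alpha\bar\alpha}$ and $|\partial v|^2=\sum|v_\alpha|^2$. If $u$
is the solution under discussion and $(u^{\ab})$ is its inverse Hessian, we put
$$\Delta_uv=\sum u^{\ab}v_{\ab},\quad L=\partial_t-\Delta_u,\quad
S=\sum u^{\alpha\bar\alpha},\quad|\partial v|_u^2=\sum u^{\ab}v_\alpha v_{\bar\beta}.$$
A \emph{smooth solution} on an interval $J$ is a function in
$C^\infty(\bar\Omega\times J)$, strictly psh in $z$, which satisfies the first two
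lines of \eqref{flow}. A \emph{weight} is a function $\theta=\log\sum_{i=1}^m|g_i|^2$,
with $g_i$ holomorphic near $\bar\Omega$, such that $\theta\le-1$ and
$\sum|\partial g_i|^2\le1$ on $\bar\Omega$. A weight satisfies
$|\partial\theta|\le e^{-\theta/2}$ and $L\theta\le0$ where it is finite.

Regularity will follow from these a priori estimates.

\begin{The}\label{apriori}
Let $\theta$ be a weight and let $u$ be a smooth solution on $(\tau,T]$ with
$u\ge A\theta$, where $A>0$. For each $\sigma>\tau$ there is
$N=N(\Omega,T,\varphi,C_f,A,\sigma-\tau)$ such that
$$-N\le\dot u\le N|\theta|,\qquad|\partial u|^2+\Delta u+S\le e^{N|\theta|}
\qquad\text{on }\bar\Omega\times[\sigma,T].$$
On compact subsets of $(\bar\Omega\cap\{\theta>-\infty\})\times(\tau,T)$, each
derivative of $u$ has a bound which is independent of $u$.
\end{The}

We proceed as follows.
\begin{itemize}
\item[+] We define $u$ as a monotone limit of smooth solutions (Section \ref{prelim}).
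\item[+] We bound these solutions from below by weights, and prove \eqref{decay}
(Section \ref{order0}).
\item[+] We prove Theorem \ref{apriori} (Sections \ref{order1} and \ref{order2}) and
deduce Theorem \ref{main} (Section \ref{pfmain}).
\item[+] We bound $S$ by comparing $u$ with a complete flow on a larger domain. This
lets us localise the gradient estimate for $\log(\dot u+C)$, and Theorem
\ref{complete} follows (Section \ref{pfcomplete}).
\end{itemize}

\section{Preliminaries}\label{prelim}
\subsection{Arnold multiplicities}
Let $\nu$ be the Lelong number, normalised by $\nu(\log|z|,0)=1$. Skoda's
inequalities \cite{Sko72} read
\begin{equation}\label{skoda}
\frac{\nu(v,a)}{2n}\le\lambda(v,a)\le\frac{\nu(v,a)}2.
\end{equation}
Let $Y_s\subset W$ be the set of points near which $e^{-\psi/s}$ is not integrable.
Then $Z_t\subset Y_s\subset Z_s$ for $s<t$, and $Z_t=\bigcap_{s<t}Y_s$.

\begin{Lem}\label{weight}
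For each $s>0$ there is a weight $\theta_s$ such that
$e^{\theta_s-\psi/s}\in L^1(W)$ and $\{\theta_s=-\infty\}=Y_s$ near $\bar\Omega$.
For each $t>0$ there is $s<t$ such that $Y_s=Z_t$ near $\bar\Omega$.
\end{Lem}
\begin{proof}
By the H\"ormander--Bombieri theorem \cite[Theorem 4.4.4]{Hor90}, for $a\notin Y_s$
there is $g\in\mathcal O(W)$ with $g(a)=1$ and $\int_W|g|^2e^{-\psi/s}<\infty$. So
$Y_s$ is the common zero set of the $g$ for which this integral is finite. Both
claims follow because, near a compact set, any intersection of analytic sets equals
a finite subintersection.
\end{proof}
With $s<t$ as in the lemma, $(s,t)$ contains no exceptional time. Hence the
exceptional times are at most countable.

\subsection{Existence theorems}
\begin{The}[\cite{Do1}]\label{do}
If $u_0$ is continuous and psh near $\bar\Omega$ and equals $\varphi(0)$ on
$\partial\Omega$, then there is a smooth solution on $(0,T]$ which is continuous on
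$\bar\Omega\times[0,T]$ and has initial value $u_0$.
\end{The}
\begin{The}[\cite{CKNS85,Kol98}]\label{ell}
Let $F,\phi\in C^\infty(\bar\Omega)$ with $F>0$. There is a strictly psh
$k\in C^\infty(\bar\Omega)$ with $\det k=F$ and $k=\phi$ on $\partial\Omega$. Its
$C^2$ norm is bounded in terms of $\Omega$, $F$ and $\|\phi\|_{C^4}$. For $p>1$,
$\sup|k|$ is bounded in terms of $\Omega$, $p$, $\|F\|_{L^p}$ and $\sup|\phi|$.
\end{The}

\subsection{Maximum principle}
Let $D\subset\C^n$ be a bounded domain. An upper semicontinuous function
$b:\bar D\times[t_1,t_2]\to[-\infty,\infty)$ is a \emph{subsolution} if the following
holds near each point of $D\times(t_1,t_2]$ where it is finite: $b=p+q$, with $p$ psh
in $z$ and $q$ smooth and strictly psh in $z$, and at that point $\dot b$ exists and
$\dot b\le\log\det q+f(t,z,b)$. A lower semicontinuous function
$v:\bar D\times[t_1,t_2]\to(-\infty,\infty]$ is a \emph{supersolution} if on
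$D\times(t_1,t_2]$ it is smooth, strictly psh and $\dot v\ge\log\det v+f(t,z,v)$.

\begin{Lem}[Comparison principle]\label{comp}
For such $b$ and $v$ we have $b-v\le\max\{0,\sup_{\partial_P}(b-v)\}$, where
$\partial_P$ is the parabolic boundary.
\end{Lem}
\begin{proof}
Otherwise, for small $\epsilon>0$, $b-v-\epsilon t$ has a positive maximum outside
$\partial_P$. There $v-q$ plus a constant touches the psh function $p$ from above,
so $(v_{\ab})\ge(q_{\ab})$. Since $f_u\le0$, we get $\epsilon\le\dot b-\dot v\le0$.
\end{proof}

The next lemma is essentially in \cite{Do2}.
\begin{Lem}\label{kappa}
There is an increasing function $\kappa$, with $\kappa(0+)=0$, such that
$v(t)\ge v(s)-\kappa(t-s)$ for every smooth solution $v$ on $(s,T]$ which is
continuous up to time $s$.
\end{Lem}
\begin{proof}
For $0<\epsilon\le1$, compare $v$ with the subsolution
$v(s)+\epsilon\rho-(C-n\log\epsilon)(t-s)$, where $C=\sup|\dot\varphi|+C_f$. Then
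optimise in $\epsilon$.
\end{proof}
This proof only needs a lower bound for $f$ on $\{u\le\sup\varphi\}$, which follows
from $f_u\le0$. So for bounded $u_0$ all solutions are bounded a priori, and $f$ can
be truncated in $u$ so as to satisfy (i).

\subsection{Laplacian inequalities}
In terms of eigenvalues, it is elementary that
\begin{equation}\label{alg}
n(\det u)^{-1/n}\le S\le\frac{n(\Delta u)^{n-1}}{\det u},\qquad
\Delta u\le nS^{n-1}\det u.
\end{equation}
For a solution of the equation, the Aubin--Yau and Chern--Lu inequalities with the
flat reference metric (see \cite{Siu87,SW13}) give
\begin{gather}
L\log\Delta u\le\frac{\Delta[f(t,z,u(z,t))]}{\Delta u}
\le\frac{C(1+|\partial u|^2)}{\Delta u},\label{yau}\\
L\log S\le CS\quad\text{if }f=f(t,z),\qquad L\log S\le0\quad\text{if }f=0.
\label{lu}
\end{gather}

\subsection{Construction of the solution}\label{constr}
Here $u_0\not\equiv-\infty$ may be any psh function satisfying (ii). Let $\chi_r$ be
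the standard radial mollifier of radius $r$. For small $r>0$ set
$$u_{0,r}=\max\{u_0*\chi_r-r^{1/4},\ \varphi(0)+r^{-1/2}\rho\}$$
where $\dist(z,\C^n\setminus\Omega)>r$, and $u_{0,r}=\varphi(0)+r^{-1/2}\rho$
elsewhere near $\bar\Omega$. At distance at most $2r$ from $\partial\Omega$,
\eqref{harm} shows that $u_0$ and $u_0*\chi_{r'}$ ($r'\le r$), where defined, are at
most
$$\varphi(0)+Cr<\varphi(0)+r^{-1/2}\rho+r^{1/4}.$$
Hence $u_{0,r}$ satisfies the hypotheses of Theorem \ref{do}, and $u_{0,r}+r^{1/4}$
decreases to $u_0$ on $\Omega$ as $r\searrow0$. We call the solutions $u^r$ starting
from $u_{0,r}$ the \emph{approximating flows} of $u_0$. By Lemma \ref{comp},
$u^r+r^{1/4}$ decreases as $r\searrow0$, and we define
$$u=\lim_{r\to0}u^r.$$
This function is upper semicontinuous on $\bar\Omega\times[0,T]$, psh in $z$, and
satisfies \eqref{s2}. By Lemma \ref{kappa},
\begin{equation}\label{sandwich}
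u_0-\kappa(t)\le u(t)\le u^r(t)+r^{1/4}.
\end{equation}

\begin{Lem}\label{semigroup}
Let $v^r$ be the approximating flows of $u(t_1)$, started at time $t_1$. Then
$v^r+r^{1/4}$ decreases to $u$ on $\bar\Omega\times[t_1,T]$.
\end{Lem}
\begin{proof}
The continuous functions $v^r(t_1)+r^{1/4}$ and $u^r(t_1)+r^{1/4}$ decrease to the
same limit on $\bar\Omega$. By Dini's argument, for $r'\ll r$ we have
$u^{r'}\le v^r+2r^{1/4}$ and $v^{r'}\le u^r+2r^{1/4}$ at time $t_1$. By Lemma
\ref{comp}, both inequalities persist.
\end{proof}

From now on, constants are independent of $r$ unless we say otherwise.

\section{Order 0 a priori estimates}\label{order0}
\begin{Prop}\label{lower}
Let $0<s<\tau$ and $\theta=\theta_s$. There are $C,A>0$ such that, on $\Omega$,
$$u^r(t)\ge\Big(1-\frac t\tau\Big)\psi+t\theta-C\quad\text{for }t\le\tau,\qquad
u^r(t)\ge A\theta\quad\text{for }t\ge\tau.$$
\end{Prop}
\begin{proof}
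Let $F=e^{\theta-u_{0,r}/\tau}$ and $p=\tau/s>1$. Since $u_{0,r}\ge\psi-C$ and
$\theta<0$, we have $F^p\le Ce^{\theta-\psi/s}$, so $\|F\|_{L^p}\le C$. Theorem
\ref{ell}, applied to a smooth function strictly between $F$ and $F+1$, gives a
smooth strictly psh $k$ with $\det k\ge F$ and $-C\le k\le0$. For
$t\le\min\{\tau,T\}$ put
$$b=\Big(1-\frac t\tau\Big)u_{0,r}+t\theta+tk+n(t\log t-t)-C't,\qquad b(0)=u_{0,r}.$$
Where $b$ is finite,
$$\dot b=\log F+k+n\log t-C'\le\log\det(tk)-C'.$$
So for large $C'$, $b$ is a subsolution and $b\le\varphi$ on $\partial\Omega$. Hence
$b\le u^r$, which gives the first inequality. The second follows from the first at
$t=\tau$, Lemma \ref{kappa} and $\theta\le-1$.
\end{proof}

The opposite bound is local. We state it in a form which we will use twice.

\begin{Prop}\label{upper}
Let $v^r$ be continuous on $D\times[0,T]$, and smooth and strictly psh for $t>0$.
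Suppose that the $v^r$ are locally uniformly bounded above, that
$\dot v^r\le\log\det v^r+C$ and $v^r(t)\ge v^r(0)-C$, and that $v^r(t)$ tends
pointwise to a psh function $v(t)\not\equiv-\infty$ for each $t\in[0,T]$. Then
$$\lambda(v(t),a)\ge\lambda(v(0),a)-t\qquad\forall a\in D.$$
\end{Prop}
\begin{proof}
Fix a ball $B\Subset D$ centred at $a$, and $0<\epsilon<1/t$. The functions
$e^{\epsilon v^r(s)/n}$ are psh and uniformly bounded near $\bar B$. Their complex
Hessians dominate $\frac\epsilon ne^{\epsilon v^r(s)/n}(v^r_{\ab}(s))$. So the
Chern--Levine--Nirenberg inequality gives
$$\int_Be^{\epsilon v^r(0)+\dot v^r(s)}\le C\int_Be^{\epsilon v^r(s)}\det v^r(s)
\le C_\epsilon.$$
We average over $s\in(0,t)$, and use Jensen's inequality and then Fatou's lemma as
$r\to0$. We find that
$$E=\exp\frac{v(t)-(1-\epsilon t)v(0)}t\in L^1(B).$$
If $\mu>\lambda(v(t),a)$, then by H\"older's inequality
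$$e^{-(1-\epsilon t)v(0)/(t+\mu)}=E^{\frac t{t+\mu}}
\big(e^{-v(t)/\mu}\big)^{\frac\mu{t+\mu}}$$
is integrable near $a$. Thus $(1-\epsilon t)\lambda(v(0),a)\le t+\mu$. Let
$\epsilon\to0$ and $\mu\to\lambda(v(t),a)$.
\end{proof}

\section{Order 1 a priori estimates}\label{order1}
In this section and the next, $u$ and $\theta$ are as in Theorem \ref{apriori}. A
quantity is \emph{tempered} if for each $\sigma>\tau$ it is at most $e^{N|\theta|}$
for $t\ge\sigma$, with $N$ as in that theorem. We always work on $[\sigma,T]$. Since
$\sigma$ is arbitrary, a factor $t-\sigma$ in a conclusion is harmless. An
\emph{interior} point is a point of $\Omega\times(\sigma,T]$.

\subsection{Bounds on $\dot u$}
\begin{Prop}\label{udot}
We have
$$n\log(t-\sigma)-C\le\dot u\le\frac{C|\theta|}{t-\sigma}.$$
In particular $\det u$ is tempered, and $\det u\ge c>0$ on
$\bar\Omega\times[\sigma,T]$.
\end{Prop}
\begin{proof}
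We have $Lu=\dot u-n$, $L\dot u=f_t+f_u\dot u$, and $\dot u=\dot\varphi$ on
$\partial\Omega$.

Consider a minimum point of $Q=\dot u-|z|^2-n\log(t-\sigma)$. If it lies on
$\partial\Omega$, or if $\dot u\ge0$ there, then $Q\ge-C$. Otherwise
$0\ge LQ\ge-C_f+S-n/(t-\sigma)$. Then \eqref{alg} gives $\det u\ge c(t-\sigma)^n$ at
that point, and again $Q\ge-C$.

Next let $Q=(t-\sigma)\dot u-u+A\theta-(TC_f+n+1)t$. At interior points with
$\dot u>0$ and $\theta>-\infty$ we have $LQ<0$, so the maximum is not attained
there. Where $\dot u\le0$ we have $Q\le0$, and on $\partial_P$ we have $Q\le C$.
Hence $Q\le C$.
\end{proof}

\subsection{Gradient estimates}
Let $\zeta\in\partial\Omega$ with $\theta(\zeta)>-\infty$. Since $e^\theta$ is
uniformly Lipschitz, there is a small $c=c(\Omega)$ such that
\begin{equation}\label{Dzeta}
|\theta-\theta(\zeta)|\le1\quad\text{on }D=\Omega\cap B(\zeta,\delta),\qquad
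\delta=ce^{\theta(\zeta)}.
\end{equation}
So the supremum over $D$ of a tempered quantity is tempered as a function of
$\zeta$, and so is $1/\delta$.

\begin{Lem}\label{bgrad}
$|\partial u|$ is tempered on $\partial\Omega$.
\end{Lem}
\begin{proof}
Fix $t$, and let $b=\varphi+M_2\rho-M_1|z-\zeta|^2$, where
$$M_1=C|\theta(\zeta)|\delta^{-2},\qquad M_2=M_1+C+\sup_D(\det u)^{1/n}.$$
For large $C$, $b$ is psh and $\det b\ge\det u$ on $D$. Also $b\le u$ on
$\partial D$, because $u\ge A\theta$. By the elliptic comparison principle and
\eqref{harm}, $b\le u\le\varphi-C\rho$ on $D$, with equalities at $\zeta$. Hence
$|\partial u(\zeta)|\le CM_2$.
\end{proof}

\begin{Prop}\label{grad}
$P=|\partial u|^2$ is tempered on $\bar\Omega$.
\end{Prop}
\begin{proof}
We start with a computation in the manner of B\l ocki \cite{Blo09}. At a given point,
choose unitary coordinates with $(u_{\ab})=\mathrm{diag}(\mu_1,\dots,\mu_n)$ and
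$\mu_1\le\dots\le\mu_n$. From $Lu_k=f_k+f_uu_k$ we get
$$LP\le CP^{1/2}-\sum_{k,\alpha}\frac{|u_{k\alpha}|^2}{\mu_\alpha}.$$
Since $P_\alpha=\sum_ku_{k\alpha}u_{\bar k}+\mu_\alpha u_\alpha$, the Cauchy--Schwarz
inequality gives
$P\sum_k|u_{k\alpha}|^2\ge|P_\alpha|^2-2\mu_\alpha|P_\alpha||u_\alpha|$. Therefore
\begin{equation}\label{LP}
L\log P\le P^{-1/2}\big(C+2|\partial\log P|\big).
\end{equation}
For $N\ge1$, consider a maximum point of
$$Q=(t-\sigma)\log\max\{P,1\}+e^u+|z|^2+N\theta.$$
If $t=\sigma$ there, then $Q\le C$. Otherwise we claim that, at this point,
\begin{equation}\label{claim}
\log P\le C_1|\theta|+2\log N,
\end{equation}
with $C_1$ independent of $N$. Taking $N\ge TC_1$ then bounds $Q$ from above and
proves the proposition.

By Lemma \ref{bgrad}, we may assume that the point is interior, and we may assume
that $P\ge N^2e^{-\theta}$ there. From $\partial Q=0$,
$$(t-\sigma)|\partial\log P|\le e^uP^{1/2}+C+Ne^{-\theta/2}\le CP^{1/2}.$$
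So $(t-\sigma)L\log P\le C$ by \eqref{LP}. With Proposition \ref{udot}, this gives
$$0\le LQ\le\log P+C|\theta|-e^u|\partial u|_u^2-S.$$
By the inequality of arithmetic and geometric means,
$$e^u|\partial u|_u^2+S\ge\frac{e^uP}{\mu_n}+\sum_{\alpha<n}\frac1{\mu_\alpha}
\ge\Big(\frac{e^uP}{\det u}\Big)^{1/n}\ge(e^{C_2\theta}P)^{1/n}.$$
Thus $x=e^{C_2\theta}P$ satisfies $x^{1/n}\le\log x+C|\theta|$. Hence
$x\le C|\theta|^n$, and \eqref{claim} follows.
\end{proof}

\section{Higher order estimates}\label{order2}
\subsection{$C^2$ estimates on the boundary}
\begin{Prop}\label{bC2}
$\Delta u$ is tempered on $\partial\Omega$.
\end{Prop}
\begin{proof}
Let $\zeta,\delta,D$ be as in \eqref{Dzeta}. Choose unitary coordinates centred at
$\zeta$ in which $\partial/\partial x_n$ is the inner normal. We may take $c$ in
\eqref{Dzeta} so small that $|\rho_{x_n}|$ is bounded below on $D$. Put
$v=u-\varphi$, and let $M\ge1$ be a tempered bound for $|\partial v|$, $\det u$ and
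$1/\delta$ on $D\times[\sigma,T]$. By \eqref{alg}, $MS\ge1$ there.

\textit{Step 1: Two tangential directions.} Differentiating the identity
$v|_{\partial\Omega}=0$ twice bounds these derivatives at $0$ by $CM$.

\textit{Step 2: One tangential and one normal direction.} We follow \cite{CKNS85}.
Let $\xi$ be a real coordinate other than $x_n$. Put $a=\rho_\xi/\rho_{x_n}$ and
$X=\partial_\xi-a\partial_{x_n}$. Then $a(0)=0$ and $Xv=0$ on $\partial\Omega$. The
case $\xi=y_n$ shows that $|v_{y_n}|\le CM|z|$ on $\partial\Omega\cap\bar D$.

By the equation, each first spatial derivative $v'$ of $v$ satisfies
$|Lv'|\le C(M+S)$. Also
$$L(Xv)=Lv_\xi-aLv_{x_n}-v_{x_n}La+2\re\sum u^{\ab}(v_{x_n})_\alpha a_{\bar\beta}.$$
We have $(v_{x_n})_\alpha=2v_{\alpha\bar n}-i(v_{y_n})_\alpha$ and
$\sum_\alpha u^{\ab}u_{\alpha\bar n}=\delta_{\beta n}$. So the last term has modulus
at most $C(1+S)+|\partial v_{y_n}|_u^2$. Since
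$L(v_{y_n}^2)=2v_{y_n}Lv_{y_n}-2|\partial v_{y_n}|_u^2$, the functions
$H_\pm=(t-\sigma)(\pm Xv+v_{y_n}^2)$ satisfy
$$LH_\pm\le CM^2(1+S)\le C'M^3S.$$
Let $Q_\pm=H_\pm-M_1|z|^2+M_2\rho$, with $M_1=CM^4$ for a large $C$, and
$M_2=M_1+C'M^3$. Then $LQ_\pm\le0$, and $Q_\pm\le0$ on the parabolic boundary of
$D\times[\sigma,T]$. Hence $Q_\pm\le0$. As $Q_\pm(0,t)=0$, we get
$\partial_{x_n}Q_\pm(0,t)\le0$. So $(t-\sigma)|v_{\xi x_n}(0,t)|\le CM_2$.

\textit{Step 3: The entry $u_{n\bar n}$.} Recall that $\det u\ge c>0$. For fixed $t$,
let $k$ solve $\det k=c$ with boundary values $\varphi(t)$. By Theorem \ref{ell},
$\|k\|_{C^2}\le C$, so $(k_{\ab})\ge c'I$, uniformly in $t$. By comparison $u\le k$,
so $u-k=\gamma\rho$ with $\gamma\ge0$ smooth. For $\alpha,\beta<n$ we get
$(u-k)_{\ab}(0)=\gamma(0)\rho_{\ab}(0)$. Hence the block
$(u_{\ab}(0))_{\alpha,\beta<n}$ is at least $c'I$. The Schur complement formula gives
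$$u_{n\bar n}\le C\det u+C\sum_{\alpha<n}|u_{\alpha\bar n}|^2\quad\text{at }0,$$
and the right side is tempered by Steps 1 and 2.
\end{proof}

\subsection{Interior estimate of the Laplacian}
\begin{Prop}
$\Delta u$ and $S$ are tempered on $\bar\Omega$.
\end{Prop}
\begin{proof}
Consider a maximum point of $Q=(t-\sigma)\log\Delta u+|z|^2+N\theta$. As before, it
suffices to show that, if $t>\sigma$, then $\log\Delta u\le C|\theta|$ at this point,
with $C$ independent of $N$. This holds on $\partial\Omega$ by Proposition \ref{bC2},
and where $\Delta u\le1+|\partial u|^2$ by Proposition \ref{grad}. In the remaining
case, $LQ\ge0$, \eqref{yau} and \eqref{alg} give
$$S\le\log\Delta u+C\le(n-1)\log S+C|\theta|.$$
So $S\le C|\theta|$, and then $\log\Delta u\le C|\theta|$. Thus $\Delta u$ is
tempered, and so is $S$ by \eqref{alg}.
\end{proof}

\subsection{Higher regularity}
Near a compact subset of $(\bar\Omega\cap\{\theta>-\infty\})\times(\tau,T)$, we now
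have $cI\le(u_{\ab})\le c^{-1}I$, and $f(t,z,u(z,t))$ is uniformly Lipschitz. As in
\cite{YW12}, we replace $\log\det$ by a concave uniformly elliptic operator on real
Hessians. Namely, on this set
$$\log\det u=\inf_{cI\le H\le c^{-1}I}
\big\{\mathrm{tr}\big(H\cdot(u_{\ab})\big)-\log\det H-n\big\},$$
where $H$ is Hermitian. For a concave uniformly parabolic equation with Lipschitz
right side and smooth Dirichlet data, bounded solutions satisfy local $C^{2,\alpha}$
estimates, in the interior and up to the lateral boundary \cite{Kry83,LW92}.
Differentiating the equation and applying the local Schauder estimates bounds all
higher derivatives, as in \cite[Section 5.3]{Do1}. This ends the proof of Theorem
\ref{apriori}.

\section{Proof of the main theorem}\label{pfmain}
Let $u=\lim u^r$ be the function of Section \ref{constr}. It satisfies \eqref{s2}.

\medskip\noindent\textbf{Existence.}
Let $(a,t)\in\RR$, and choose $\lambda(\psi,a)<s<\tau<t$. Then $\theta_s(a)>-\infty$,
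and by Proposition \ref{lower}, $u^r\ge A\theta_s$ after time $\tau$. By Theorem
\ref{apriori}, $u^r\to u$ in $C^\infty$ near $(a,t)$, and the limit is strictly psh.
This proves \eqref{s1}.

As $t\to0$, $u^r(t)\to u_{0,r}$ uniformly. The decreasing family $u_{0,r}+r^{1/4}$
tends to $u_0$ pointwise, in $L^1$, and in capacity on compact subsets. By
\eqref{sandwich}, $u(t)\to u_0$ in these three senses.

\medskip\noindent\textbf{Arnold multiplicities.}
Let $a\in\Omega$ and $\lambda(u_0,a)<s<\tau$. Since $\theta_s$ is bounded near $a$,
Proposition \ref{lower} gives
$$\lambda(u(t),a)\le\max\{1-t/\tau,0\}\,\lambda(u_0,a).$$
Letting $\tau\searrow\lambda(u_0,a)$ proves $\le$ in \eqref{decay}. The inequality
$\ge$ follows from Proposition \ref{upper} and Lemma \ref{kappa}.

\medskip\noindent\textbf{Maximality.}
Let $v$ be upper semicontinuous, psh in $z$, and satisfy \eqref{s1}--\eqref{s3}. Fix
$r$. We use \eqref{harm} near $\partial\Omega$, and Hartogs' lemma on the remaining
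compact set. They show that $v(\sigma)\le u^r(\sigma)+3r^{1/4}$ on $\bar\Omega$ for
all small $\sigma>0$. By \eqref{skoda}, $(z,t)\in\RR$ whenever $\psi(z)>-\infty$.
Since $\psi<0$ and $f_u\le0$, $v+\epsilon\psi$ is therefore a subsolution for each
$\epsilon>0$. Lemma \ref{comp} gives $v+\epsilon\psi\le u^r+3r^{1/4}$. Hence
$v(t)\le u(t)$ almost everywhere, and thus everywhere.

\medskip\noindent\textbf{Uniqueness.}
If $\psi$ has zero Lelong numbers on $\bar\Omega$, then $v$ is a smooth solution on
$(0,T)$. Lemma \ref{kappa} and \eqref{s3} give $v(\sigma)\ge u(0)-\kappa(\sigma)$ on
$\bar\Omega$. As $v(\sigma)$ is continuous, Dini's argument gives
$u_{0,r}\le v(\sigma)+\kappa(\sigma)+\sigma$ for small $r$. The function
$v(t+\sigma)+C_f\sigma t$ is a supersolution. So Lemma \ref{comp} yields
$$u^r(t)\le v(t+\sigma)+\kappa(\sigma)+C\sigma.$$
Letting $r\to0$ and then $\sigma\to0$, we get $u\le v$. Thus $u=v$.\qed

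\section{Completeness}\label{pfcomplete}
In this section $f=f(t,z)$, and $K$ denotes a compact subset of $\Omega$.

\subsection{Complete flows on a larger domain}
We use a theorem of Lott and Zhang \cite[Theorem 4.1]{LZ11}. Let $\omega$ be a
complete K\"ahler metric of bounded geometry. Suppose that for each $t>0$ there is a
function $F_t$, bounded with all its covariant derivatives, such that
$\omega-t\Ric(\omega)+dd^cF_t$ is uniformly equivalent to $\omega$. Then
$$\dot v=\log\frac{(\omega-t\Ric(\omega)+dd^cv)^n}{\omega^n},\qquad v(0)=0,$$
has a smooth solution for all $t\ge0$. On bounded time intervals, $v$ is bounded and
the evolving metrics are uniformly equivalent to $\omega$.

\begin{Lem}\label{local}
Let $\Omega'=\{\rho<\varepsilon\}$ with $\varepsilon>0$ small, and
$\Gamma=-\log(\varepsilon-\rho)$. Let $\phi\not\equiv-\infty$ be psh near
$\bar\Omega'$. Let $u_0$ be psh, satisfy (ii), and suppose that $u_0\ge\phi-C$ on
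$\Omega$ and $u_0\le\phi+C_K$ on each $K$. Then there are smooth strictly psh
solutions of
$$\dot U^r=\log\det U^r\ \text{ on }\Omega'\times[0,T],\qquad
U^r(0)=\phi*\chi_r+\Gamma,$$
which decrease as $r\searrow0$ and satisfy $\dot U^r\ge-C$. For small $r$, the
approximating flows of $u_0$ satisfy
$$U^r-C\le u^r\ \text{ on }\bar\Omega\times[0,T],\qquad
u^r\le U^r+C_K\ \text{ on }K\times[0,T].$$
\end{Lem}
\begin{proof}
\textit{Step 1: Existence.} By \cite{CY80}, $dd^c\Gamma$ is complete and has bounded
geometry. Functions in $C^\infty(\bar\Omega')$, among them
$\log\det\Gamma-(n+1)\Gamma$, have bounded covariant derivatives of all orders. Put
$U_0=\phi*\chi_r+\Gamma$ and $\omega=dd^cU_0$. Then $\omega$ has bounded geometry,
and $F=\log\det U_0-(n+1)\Gamma$ is bounded with all its covariant derivatives. Also
$$\omega-t\Ric(\omega)-t\,dd^cF=\omega+(n+1)t\,dd^c\Gamma.$$
So the theorem above applies, and we take $U^r=U_0+t\log\det U_0+v$. With constants
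depending on $r$, the function $U^r-(1+(n+1)t)\Gamma$ is bounded and $dd^cU^r$ is
equivalent to $dd^c\Gamma$.

\textit{Step 2: Uniform positivity.} In this step $L$ and $S$ refer to $U^r$. If $H$
is bounded above and $LH\le0$, then $H\le\sup H(0)$. To see this, apply the maximum
principle to $H-\epsilon(\Gamma+C_rt)$ and let $\epsilon\to0$. For $r'<r$, we have
$L(U^{r'}-U^r)\le0$ by concavity of $\log\det$, so $U^{r'}\le U^r$. By \eqref{lu} we
may also take $H=\log S$. Since $\omega\ge dd^c\Gamma\ge c\,dd^c|z|^2$, we obtain
\begin{equation}\label{posU}
(U^r_{\ab})\ge c'I,
\end{equation}
with $c'$ independent of $r$. In particular $\dot U^r\ge-C$.

\textit{Step 3: Comparison.} By monotonicity in $r$, $U^r\le C$ on
$\bar\Omega\times[0,T]$. The definition of $u_{0,r}$ gives $U^r(0)\le u_{0,r}+C$ on
$\bar\Omega$. As $U^r-C_ft$ is a subsolution, $U^r\le u^r+C$.

Since $\phi*\chi_r$ is convex in $\log r$, for small $r$ we have
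\begin{equation}\label{logr}
\phi*\chi_r\ge C\log r\quad\text{on }\bar\Omega.
\end{equation}
Let $B=B(a,R)\Subset\Omega$. On $B$ we have $r^{-1/2}\rho\le-cr^{-1/2}$, so
$u_{0,r}\le U^r(0)+C_B$ there for small $r$. We now use a barrier of
Keller--Osserman type. The function $\eta=-2n\log(R^2-|z-a|^2)$ is bounded below, and
$0\le(\eta_{\ab})\le Ce^{\eta/n}I$. By \eqref{posU},
$$\log\det\big(U^r+(1+t)\eta\big)\le\log\det U^r+\eta+C.$$
So for large $C'$, $U^r+(1+t)(\eta+C')$ is a supersolution on $\bar B\times[0,T]$. It
is infinite on $\partial B$ and dominates $u_{0,r}$ at $t=0$. Hence it dominates
$u^r$, which proves the last inequality.
\end{proof}

\subsection{Lower bound for the metric}
Fix a time $t_0\in(0,T)$ which is not exceptional, and put $Z=Z_{t_0}$. Choose
$\delta>0$ with $Z_{t_0+\delta}=Z$ near $\partial\Omega$, and $s<t_0$ with $Y_s=Z$
near $\bar\Omega$. Put $\theta=\theta_s$. Choose
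$$s<t_1<t_2<t_3<t_4<t_0\quad\text{with}\quad2n(t_0-t_1)\le\delta.$$
Let $v^r$ be the approximating flows of $u(t_1)$, started at time $t_1$. From now on,
$L$ and $S$ refer to $v^r$. By Lemma \ref{semigroup} and Proposition \ref{lower},
$v^r\ge u-1\ge A\theta$. So by Theorem \ref{apriori}, $v^r\to u$ smoothly on
$(\bar\Omega\setminus Z)\times(t_1,T)$.

\begin{Prop}\label{Sbound}
For small $r$, we have $S\le C_K$ on $K\times[t_3,t_0]$.
\end{Prop}
\begin{proof}
\textit{Step 1: Choice of a barrier.} Take sublevel sets
$\Omega\Subset\Omega''\Subset\Omega'\Subset W$ of $\rho$. Apply Lemma \ref{local} to
$u_0$, $\psi$ and $\Omega'$, and let $\tilde\psi=\lim U^r(t_1)$. This function is psh
on $\Omega'$. It satisfies $u(t_1)\ge\tilde\psi-C$ on $\Omega$ and
$u(t_1)\le\tilde\psi+C_K$ on $K$. So we can apply the lemma again, from time $t_1$,
to $u(t_1)$, $\tilde\psi$ and $\Omega''$. We obtain flows $V^r$ on
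$\Omega''\times[t_1,T]$ with
\begin{equation}\label{Vv}
V^r-C\le v^r\ \text{ on }\bar\Omega,\qquad v^r\le V^r+C_K\ \text{ on }K.
\end{equation}

\textit{Step 2: The barrier near $Z\cap\partial\Omega$.} Fix a small $R>0$, and let
$a\in Z$ with $\dist(a,\partial\Omega)\le R$. Then $a\in Z_{t_0+\delta}$ and
$B(a,3R)\Subset\Omega''$. Proposition \ref{upper}, applied to $U^r$, gives
$\lambda(\tilde\psi,a)\ge\delta$. By \eqref{skoda}, $\nu(\tilde\psi,a)\ge2\delta$. So
$\tilde\psi\le\delta\log|z-a|^2+C$ on $B(a,3R)$, uniformly in $a$.

Put $p=\log(|z-a|^2+r^2)$. Then $V^r(t_1)\le\delta p+C$ on $B(a,2R)$. Since
$\det p\le e^{-np}$, for large $C'$ the function
$$\big(\delta-n(t-t_1)\big)p+C'(1+t)$$
is a supersolution of $\dot V=\log\det V$ on $B(a,2R)\times[t_1,t_0]$, and it
dominates $V^r$ on the parabolic boundary. Hence $V^r\le\frac\delta2p+C$ on this
cylinder. With $d=\min\{\dist(.,Z),\frac12\}$, we conclude that
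\begin{equation}\label{Vup}
V^r\le C-\delta\min\{|\log d|,|\log r|\}\quad\text{on }\partial\Omega\times[t_1,t_0].
\end{equation}

\textit{Step 3: The boundary values of $S$.} We know that $v^r\ge A\theta$. By
\eqref{logr}, \eqref{Vv} and $\dot V^r\ge-C$, we also have $v^r\ge A\log r$ for large
$A$. The constant $\log r$ is itself a weight. So Theorem \ref{apriori}, applied
twice, gives
$$\log S\le N\min\{|\theta|,|\log r|\}\quad\text{for }t\ge t_2.$$
By the \L ojasiewicz inequality, $|\theta|\le C|\log d|$ on $\bar\Omega$. In view of
\eqref{Vup}, there is $N'>0$ such that
$$(t-t_2)\log S+N'V^r\le C\quad\text{on }\partial\Omega\times[t_2,t_0].$$

\textit{Step 4: Conclusion.} Concavity of $\log\det$ gives $L(V^r-v^r)\le C_f$. Let
$$Q=(t-t_2)\log S+C_1|z|^2+N'(V^r-v^r-C_ft).$$
By \eqref{lu}, $LQ\le\log S+CTS-C_1S\le0$ for large $C_1$. By Step 3 and \eqref{Vv},
$Q\le C$ on the parabolic boundary of $\Omega\times[t_2,t_0]$. Hence
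$(t-t_2)\log S\le C+N'(v^r-V^r)$, and the right side is bounded on $K$ by \eqref{Vv}.
\end{proof}

\subsection{Gradient estimate for $\dot u$}
By Theorem \ref{apriori}, there is $C_0$ such that $w^r=\dot v^r+C_0\ge1$ for
$t\ge t_2$.

\begin{Prop}\label{liyau}
For small $r$, we have $|\partial\log w^r|_{v^r}\le C_K$ on $K\times[t_4,t_0]$.
\end{Prop}
\begin{proof}
We drop the index $r$. Norms and covariant derivatives are those of $dd^cv$.

\textit{Step 1: $\ddot v\le C$ for $t\ge t_3$.} Differentiating the equation in $t$
gives $\Delta_v\dot v=\ddot v-f_t$, and then
$$L\ddot v=f_{tt}-|\nabla\bar\nabla\dot v|^2\le f_{tt}-\tfrac1n(\ddot v-f_t)^2.$$
The right side is at most $-\ddot v^2/2n$ where $\ddot v$ exceeds a constant. So at
an interior maximum of $(t-t_2)\ddot v$, either $\ddot v\le C$ or
$(t-t_2)\ddot v\le2n$. On $\partial\Omega$ we have $\ddot v=\ddot\varphi$. Hence
$(t-t_2)\ddot v\le C$.

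\textit{Step 2: A differential inequality.} Put $h=\log w$ and $G=|\partial h|_v^2$.
Since $Lw=f_t$ and $w\ge1$, for $t\ge t_3$ we have
\begin{equation}\label{h}
Lh=G+\frac{f_t}w,\qquad\Delta_vh=\frac{\ddot v-f_t}w-G\le C-G.
\end{equation}
The metric evolves by $\partial_tv_{\ab}=-R_{\ab}+f_{\ab}$. So the Ricci term in
Bochner's formula cancels, and
$$LG=2\re\langle\partial Lh,\partial h\rangle-|\nabla\nabla h|^2
-|\nabla\bar\nabla h|^2-\sum f_{\ab}\nabla^\alpha h\nabla^{\bar\beta}h.$$
Take $\chi\in C_0^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on $K$. By
Proposition \ref{Sbound}, $S\le C$ on its support. There the terms containing $f$
are at most $C(1+G)$. Moreover $|\nabla\bar\nabla h|^2\ge(\Delta_vh)^2/n$, and by
\eqref{h} this is at least $G^2/4n$ when $G$ is large. So there is $C_1$ such that,
on the support of $\chi$,
$$LG\le2\re\langle\partial G,\partial h\rangle-\frac{G^2}{8n}\qquad
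\text{wherever }G\ge C_1.$$

\textit{Step 3: Conclusion.} Consider a positive maximum of $Q=(t-t_3)\chi^2G$ on
$\Omega\times[t_3,t_0]$. If $G\le C_1$ there, we are done. Otherwise we use
$\partial G=-2G\,\partial\chi/\chi$ and $|\partial\chi|_v^2+|\Delta_v\chi|\le CS\le C$.
They give
$$0\le L\log Q\le\frac1{t-t_3}+\frac C{\chi^2}+\frac{CG^{1/2}}\chi-\frac G{8n}.$$
Hence $Q\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{complete}}
Part (a) follows from Proposition \ref{Sbound} by letting $r\to0$.

By \eqref{alg} and Proposition \ref{Sbound}, $\Delta v^r\le C_Ke^{w^r}$ on
$K\times[t_4,t_0]$. So Proposition \ref{liyau} bounds the Euclidean gradient:
$$|\partial w^r|^2\le\Delta v^r\,|\partial w^r|_{v^r}^2\le C_K\,e^{w^r}(w^r)^2.$$
Let $\Phi(x)=x^{-1}e^{-x/2}$, so that $|\Phi'|\le\frac32\Phi$ for $x\ge1$. Then the
functions $\Phi(w^r)$ are locally Lipschitz in $z$, uniformly in $r$ and in
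$t\in[t_4,t_0]$.

Let $a\in Z\cap\Omega$ and $t_4\le t<t_0$. We claim that $\Phi(w^r(a,t))\to0$ as
$r\to0$. If not, then along a sequence of $r$ the functions $w^r(t)$, and hence
$\Delta v^r(t)$, are bounded on a fixed ball around $a$. Then $u(t)$ has bounded
Laplacian on this ball, so it is bounded near $a$. This contradicts \eqref{decay},
which gives $\lambda(u(t),a)\ge t_0-t>0$.

It follows that $w=\dot u+C_0$ satisfies
\begin{equation}\label{Phi}
\Phi(w(z,t))\le C_K\,d(z)\qquad\text{for }z\in K\setminus Z,\ t_4\le t<t_0.
\end{equation}
Since $u$ is smooth near $(z,t_0)$, \eqref{Phi} also holds at $t=t_0$. It says that
$w^2e^w\ge cd^{-2}$. Treating the cases $w\ge2|\log d|$ and $w\le2|\log d|$
separately, we get $e^w\ge c'(d\log d)^{-2}$. This is (b).

Finally, let $(z_j)$ be a Cauchy sequence in $K\setminus Z$ for the distance of
$\omega_{t_0}$. By (a), short paths which start in $K$ stay in a fixed compact
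neighbourhood of $K$. There $\log w(t_0)$ has bounded gradient with respect to
$\omega_{t_0}$, by Proposition \ref{liyau}. So $w(z_j,t_0)$ is bounded, and by
\eqref{Phi} the sequence stays in a compact subset of $K\setminus Z$. Hence it
converges, which proves (c).\qed

\section{Further directions}
In \cite{Do1} it is asked what happens when $u_0$ is psh only on $\Omega$. Theorem
\ref{main} answers this when $u_0$ is bounded near $\partial\Omega$: one obtains
$\psi$ by gluing $u_0$ to $M\rho+C$. For general $u_0$ the theorem is false, as the
following example shows. It uses an infinite product of Horowitz \cite{Ho74}.

\begin{Ex}\label{ex}
Let $\Omega$ be the unit ball of $\C^2$, let $\varphi=f=0$ and $1<T<\infty$. There is
a negative psh function $u_0$ on $\Omega$ with $\lambda(u_0,0)=1$, such that the
function $u$ of Section \ref{constr} satisfies $u(0,t)=-\infty$ for all $t<T$.
\end{Ex}
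\begin{proof}
Take an integer $q\ge3^{2T}$, and let $g(\zeta)=\prod_{k\ge1}(1-2\zeta^{q^k})$.
Splitting the product according to whether $q^k(1-|\zeta|)\le1$, we find
$$\log|g(\zeta)|\le\frac{\log3}{\log q}\log\frac1{1-|\zeta|}+C.$$
Since $|z_2|^2\le2(1-|z_1|)$ on $\Omega$, the function
$u_0=\log|z_2|^2+T\log|g(z_1)|^2-C'$ is negative for large $C'$. Clearly
$\lambda(u_0,0)=1$.

Let $t<T$. By Proposition \ref{upper} and \eqref{skoda}, $u(t)$ has Lelong number at
least $2(T-t)$ at $(a,0)$, for each zero $a$ of $g$. There are $q^k$ zeros on the
circle of radius $2^{-1/q^k}$, so $\sum(1-|a|)=\infty$. The restriction of $u(t)$ to
the disc $\{z_2=0\}$ is subharmonic and nonpositive. By the Blaschke condition, it is
identically $-\infty$.
\end{proof}
The proof of maximality, with $u_0$ in place of $\psi$, shows that every solution
lies below this $u$. So no solution becomes smooth at the origin before time $T$.

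Three questions are left open. The first is whether Theorem \ref{complete} holds at
the exceptional times; our proof needs $\delta>0$ in \eqref{Vup}. The second is
whether it holds for every $f$ satisfying (i). The third is to find the exact
smoothing time at a point $\zeta\in\partial\Omega$, where we only prove the upper
bound $\lambda(\psi,\zeta)$.

\end{document}
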